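\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\un}{{\rm un}}
\newcommand{\Mat}{{\rm Mat}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Chern classes of algebraic connections]{Chern Classes of Algebraic Connections via Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
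\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{E}, Esnault attached to a smooth variety $X$ over a field $k$ the groups of {\it algebraic differential characters}
$$
AD^n(X)=\HH^n\bigl(X,\ \sK_n\xrightarrow{d\log}\Omega^n_X\to\cdots\to\Omega^{2n-1}_X\bigr),
$$
modelled on those of Cheeger and Simons \cite{CS}. One may allow logarithmic poles, and more generally replace $\Omega^\bullet_X$ by a differential graded algebra $N$. Her main theorem says that a bundle with connection has classes $c_n(E,\nabla)$ in these groups, which are characterized by functoriality, the rank one case and the Whitney formula. They lift the Chern classes in the Chow ring, the Chern--Weil forms and the Chern--Simons classes of \cite{BE}, and they extend the classes of flat bundles of \cite{EII}.

The proof in \cite{E} builds a new cohomology on $\PP(E)$, together with a product, a projective bundle formula, a Gysin map and a projection formula. A second construction there uses another cohomology, with its own product, evaluated on the simplicial classifying spaces of $GL(r)$ and of a parabolic subgroup. It relies on the first one for uniqueness. Both are carried over to families in \cite{BEr}. We know of no other proof.

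This note gives a short proof of the whole theorem, over any field and for any $N$. It rests on two facts. First, on a large flag variety $B$, endowed with the algebra $W$ in which the universal connection takes its values, one has
$$
AD^n(B,W)=CH^n(B).
$$
Second, let $U$ be the open subset of the total space of $E^{\oplus m}$ where the $m$ vectors span the fibre. It maps to $B$. For large $m$, every character on $U$ extends uniquely to the total space, because the complement has large codimension. So we pull the universal Chern class back to $U$, extend it, and restrict it to the zero section. This is $c_n(E,\nabla)$.

The same two facts show that {\it a functorial class is determined by its image in the Chow group}. The rank one case, the Whitney formula, uniqueness, and the agreement of the two constructions of \cite{E} all follow at once from this. No auxiliary groups of characters, further products, Gysin maps or classifying simplicial schemes are needed, and no result of \cite{E} is used. The proof is contained in section \ref{sec:weil} and in \ref{sub:con}. The standard facts it quotes are listed in section \ref{sec:not}, 5)--7). We do not revisit the map of \cite{E} to analytic characters, which concerns the groups rather than the classes.

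\subsection{Acknowledgements}
The algebra $W$ and the Koszul sequence used below are due to Beilinson and Kazhdan \cite{BK}. The idea of using $W$ to lift a universal Chow class is that of Esnault's second construction, which is the closest earlier work. Defining characters through a universal connection goes back to \cite{CS} and \cite{NR}; see \cite{FH} for a modern form. The open set $U$ is the one used by Totaro \cite{T} and Edidin--Graham \cite{EG}. Their arguments use homotopy invariance, which fails for $AD^n$; the zero section takes its place here. Lemma \ref{lem:van} is a finite dimensional relative of Bott's computation of the Hodge cohomology of $BG$ (\cite{Bo}, and \cite{TH} in any characteristic). What we believe to be new is the reduction of the theorem to Propositions \ref{prop:B} and \ref{prop:U}.

\section{Notations}\label{sec:not}

\begin{enumerate}
\item[1)] $k$ is a field, and varieties are smooth over $k$. Differential graded algebras are graded commutative $k$-algebras in degrees $\geq0$, in which odd elements have square zero.

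\item[2)] A {\it pair} $(X,N)$ is a variety with a sheaf of differential graded algebras such that $N^0=\sO_X$ and each $N^i$ is quasi-coherent. There is then a canonical map $\Omega^\bullet_X\to N$. A {\it morphism} $\varphi:(Y,M)\to(X,N)$ is a morphism of varieties, together with a map of differential graded algebras $\varphi^{-1}N\to M$ extending the pull-back of functions.

The targets of the maps $\tau_0:\Omega^\bullet_X(\log D)\to N$ of \cite{E} give pairs; $D$ and $\tau_0$ enter only through $N$. Both kinds of functoriality in \cite{E}, change of variety and change of algebra, are given by morphisms of pairs. Another pair is $(X,\sO_X)$, with $\sO_X$ placed in degree $0$.

\item[3)] A {\it connection} on a vector bundle $E$ over $(X,N)$ is a $k$-linear map $\nabla:E\to N^1\otimes E$ obeying the Leibniz rule. Connections pull back under morphisms of pairs. In a frame, $\nabla=d+A$, and the curvature $\nabla^2$ is $F(A)=dA+A\wedge A$. A change of frame $h$ replaces $A$ by $h^{-1}Ah+h^{-1}dh$. The polynomials $P_n$ are defined by $\det(1+tF)=\sum P_n(F)t^n$.

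\item[4)] An {\it extension of type} $(r'',r')$ is an exact sequence of bundles
$$
e:\ 0\to E''\to E\to E'\to0
$$
of ranks $r''$, $r=r''+r'\geq1$ and $r'$. A connection on $e$ is a connection on $E$ preserving $E''$. A single bundle is regarded as an extension of type $(0,r)$. We write $G\subset GL(r)$ for the stabilizer of $k^{r''}$ and $\g$ for its Lie algebra. Frames of $E$ always begin with a frame of $E''$, so that in 3) one has $A\in N^1\otimes\g$ and $h\in G(\sO)$.

\item[5)] $\sK_n$ is the Milnor $K$-sheaf modulo the sections which vanish generically. It is contravariant in $X$, and has the flasque Gersten resolution, with $q$-th term $\bigoplus_{\codim x=q}i_{x*}K^M_{n-q}(k(x))$ (\cite{K1}, and \cite{K2} for finite $k$). As in \cite{E}, we identify $\bigoplus H^n(X,\sK_n)$ with the Chow ring, compatibly with pull-backs and products \cite{R}. The classes $c_n(E)\in CH^n(X)$ are the only functorial ones which satisfy the Whitney formula and have total class $1+c_1(L)$ on a line bundle $L$ \cite{G}.

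\item[6)] Let $Z$ be closed in a variety $Y$, and let $\sF$ be a vector bundle or $\sK_n$. Then
$$
H^q_Z(Y,\sF)=0\quad\text{for } q<\codim Z.
$$
For a bundle this is the depth criterion (\cite{H}, 3.8). For $\sK_n$ it is read off from the Gersten resolution.

\item[7)] If $B$ is a variety of partial flags in $k^m$, then $H^q(B,\Omega^p_B)=0$ for $p\neq q$. This follows from the classical description of the Hodge cohomology of a projective bundle, since the variety of complete flags is a tower of projective bundles both over $k$ and over $B$.

\item[8)] When working in degree $n$ and rank $r$, we choose an integer $m>r+2n$. We write $\Mat$ for the affine space of $r\times m$ matrices and $\Sigma\subset\Mat$ for the locus of rank $<r$. Thus
$$
\codim\Sigma=m-r+1\geq 2n+2.
$$
\end{enumerate}

\section{Algebraic Differential Characters}

This section only recalls the objects which occur in the theorem.

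\subsection{The groups}

\begin{defn}\label{dfn:AD}
For a pair $(X,N)$ one sets
$$
AD^n(X,N)=\HH^n\bigl(X,\ \sK_n\xrightarrow{d\log}N^n\to\cdots\to N^{2n-1}\bigr),
$$
with $\sK_n$ in degree $0$. The projection to $\sK_n$ defines
$$
\cl:AD^n(X,N)\to CH^n(X).
$$
\end{defn}

These groups are contravariant in $(X,N)$. Note that $AD^n(X,\sO_X)=CH^n(X)$, and that $\cl$ is the pull-back along $(X,\sO_X)\to(X,N)$.

\subsection{Products}
Up to a shift by $n$ and the sign of the differential, the complex in \ref{dfn:AD} is quasi-isomorphic to the complex $C(n)$ of triples
$$
(x,f,\omega)\in\sK_n[-n]\oplus N^{\geq2n}\oplus N^{\geq n}[-1],
$$
with $d(x,f,\omega)=(0,\,df,\,f-d\log x-d\omega)$. The map forgets $f$ and reduces $\omega$ modulo $N^{\geq 2n}$. So $AD^n(X,N)=\HH^{2n}(X,C(n))$. The product is given by Beilinson's formula (\cite{EV}, \S3; it is $\cup_0$ in \cite{E}). If the first triple has degree $p$, then
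\begin{multline}\label{eq:prod}
(x,f,\omega)\cup(x',f',\omega')\\
=\bigl(\{x,x'\},\ f\wedge f',\ (-1)^p\,d\log x\wedge\omega'+\omega\wedge f'\bigr).
\end{multline}
Visibly, pull-backs and $\cl$ are multiplicative. So is the map
$$
\curv:AD^n(X,N)\to H^0(X,N^{2n})
$$
given by the component $f$. As $N^{\geq2n}$ has no hypercohomology in degree $2n-1$, the kernel of $\curv$ is computed by the triples with $f=0$. It is
$$
\HH^n(X,N^\infty\sK_n):=\HH^n(X,\ \sK_n\to N^n\to N^{n+1}\to\cdots).
$$

The transition functions and local connection forms of a line bundle with connection define its class $[L,\nabla]\in AD^1(X,N)=\HH^1(X,\sO^*_X\to N^1)$. Signs are normalized so that $\cl[L,\nabla]=c_1(L)$ and $\curv[L,\nabla]=\nabla^2$.

\section{The Weil algebra of a flag variety}\label{sec:weil}

\subsection{The universal connection}\label{sub:un}
Fix $n$, a type $(r'',r')$, and $m$ as in \ref{sec:not}, 8). Let $B=G\backslash(\Mat-\Sigma)$ be the flag variety of successive quotients $\sO^m\to Q\to Q'$ of ranks $r$ and $r'$. It carries the extension
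$$
e_\un:\ 0\to Q''\to Q\to Q'\to0.
$$
For type $(0,r)$ it is a Grassmannian. Let $\g_Q$ be the bundle of endomorphisms of $Q$ preserving $Q''$.

Let $W(\g)$ be the free differential graded algebra on the coordinates of a generic matrix $A\in\g$, placed in degree $1$. It is the exterior algebra on the coordinates of $A$, tensored with the polynomial algebra on those of $dA$. One may take the coordinates of $F(A)$ as polynomial generators instead.

\begin{defn}
For each local frame of $Q$ take the sheaf $\Omega^\bullet_B\otimes_kW(\g)$, and glue these sheaves by $A\mapsto h^{-1}Ah+h^{-1}dh$. The result is the {\it Weil algebra} $W$. The local operators $d+A$ glue to a connection $\nabla_\un$ on $e_\un$ over the pair $(B,W)$.
\end{defn}

Substituting a connection matrix for $A$ gives the following property.

\begin{enumerate}
\item[$(*)$] Let $(Y,M)$ be a pair, $g:Y\to B$ a morphism of varieties, and $\nabla$ a connection on $g^*e_\un$ over $(Y,M)$. Then $g$ extends uniquely to a morphism $(Y,M)\to(B,W)$ with $g^*\nabla_\un=\nabla$.
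\end{enumerate}

The gluing rule gives the Atiyah sequence
\begin{equation}\label{eq:at}
0\to\Omega^1_B\to W^1\to\g_Q^*\to0.
\end{equation}
The curvature of $\nabla_\un$ is a linear map $\g^*_Q\to W^2$. By the description of $W(\g)$, it induces an isomorphism of bundles
\begin{equation}\label{eq:W}
W^i=\bigoplus_{a+2b=i}\Lambda^aW^1\otimes S^b\g_Q^*.
\end{equation}

\begin{lem}\label{lem:W1}
One has $W^1\simeq(Q^*)^{\oplus m}$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_m$ be the tautological sections of $Q$. The sections $\nabla_\un s_i$ of $W^1\otimes Q$ define a map $(Q^*)^{\oplus m}\to W^1$. In a frame over an open set $B_0$, the $s_i$ are the columns of a matrix $z$, and the $\nabla_\un s_i$ are the columns of $dz+Az$. Now $z$ is a section over $B_0$ of the $G$-torsor $\Mat-\Sigma\to B$. So $(h,y)\mapsto hz(y)$ is an open immersion $G\times B_0\to\Mat$. Its differential along $h=1$ is $dz+Az$. Hence the $rm$ entries of this matrix form a basis of $\Omega^1_{B_0}\oplus(\sO_{B_0}\otimes\g^*)=W^1|_{B_0}$.
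\end{proof}

For $r=1$, the sequence \eqref{eq:at} is thus the Euler sequence of $\PP^{m-1}$.

\subsection{The characters of $(B,W)$}

\begin{lem}\label{lem:van}
One has $H^q(B,\Lambda^aW^1\otimes S^b\g_Q^*)=0$ in the following cases:
\begin{enumerate}
\item[1)] $a>0$ and $q\leq2n$;
\item[2)] $a=0$ and $0<q\leq 2n-b$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Let $T=(\Mat-\Sigma)/\Gm\subset\PP^{rm-1}$. The projection $p:T\to B$ is a torsor under the affine group $\bar G=G/\Gm$. On $T$, the bundle $Q$ becomes $\sO(1)^{\oplus r}$ and $\g_Q$ becomes trivial. By \ref{lem:W1}, the bundle $\sF=\Lambda^aW^1\otimes S^b\g^*_Q$ becomes a sum of copies of $\sO(-a)$. By \ref{sec:not}, 6) and 8), and since $2n<rm-1$,
$$
H^q(T,\sO(-a))=H^q(\PP^{rm-1},\sO(-a))=0\quad\text{for }q\leq2n.
$$
By faithfully flat descent, $\sF$ has a right resolution by the sheaves $p_{i*}p_i^*\sF$, $i\geq0$, where $p_i:T\times\bar G^i\to B$ is the $(i+1)$-fold fibre power of $p$. As $p_i$ and $\bar G$ are affine, these sheaves have cohomology
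$$
H^q(T,p^*\sF)\otimes_kk[\bar G^i]=0\quad\text{for }q\leq2n.
$$
Hence $H^q(B,\sF)=0$ in the same range.

2) The Koszul complex of \eqref{eq:at} is the sequence
$$
0\to\Omega^b_B\to\Lambda^bW^1\to\Lambda^{b-1}W^1\otimes\g^*_Q\to\cdots\to S^b\g^*_Q\to0,
$$
which is exact in every characteristic. By 1), the terms containing a positive exterior power of $W^1$ have no cohomology in degrees $\leq q+b$. So $H^q(B,S^b\g^*_Q)$ injects into $H^{q+b}(B,\Omega^b_B)$, which is zero by \ref{sec:not}, 7).
\end{proof}

\begin{prop}\label{prop:B}
The map $\cl:AD^n(B,W)\to CH^n(B)$ is bijective.
\end{prop}

\begin{proof}
By the long exact sequence of the projection to $\sK_n$, it suffices that $H^q(B,W^i)=0$ whenever $n\leq i\leq2n-1$ and $q+i\in\{2n-1,2n\}$. Decompose $W^i$ by \eqref{eq:W}. The summands with $a>0$ are covered by \ref{lem:van}, 1). A summand with $a=0$ has $i=2b\leq 2n-2$. Then $q>0$, and \ref{lem:van}, 2) applies.
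\end{proof}

\section{The classes of bundles with connection}

\subsection{Construction and characterization}\label{sub:con}
Let $(e,\nabla)$ be an extension with connection over $(X,N)$, of the type fixed in \ref{sub:un}. Let $\pi:V\to X$ be the total space of $E^{\oplus m}$ and $\sigma$ its zero section. Let $j:U\to V$ be the open set of $m$-tuples which span the fibre of $E$. Endow $V$ and $U$ with the algebra
$$
N_V=\pi^{-1}N\otimes_{\pi^{-1}\Omega^\bullet_X}\Omega^\bullet_V.
$$
Where $E$ is trivial, $V=X\times\Mat$ and $N_V=N\boxtimes\Omega^\bullet_\Mat$. The maps $\pi$, $\sigma$, $j$ are morphisms of pairs, and $\pi\sigma={\rm id}$.

On $U$, the tautological surjections $\sO^m\to\pi^*E\to\pi^*E'$ define a map $g$ to $B$. By $(*)$ we obtain morphisms
$$
(X,N)\xrightarrow{\ \sigma\ }(V,N_V)\xleftarrow{\ j\ }(U,N_V)\xrightarrow{\ g\ }(B,W)
$$
with
\begin{equation}\label{eq:g}
g^*(e_\un,\nabla_\un)=j^*\pi^*(e,\nabla).
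\end{equation}

\begin{prop}\label{prop:U}
The map $j^*:AD^n(V,N_V)\to AD^n(U,N_V)$ is bijective. Consequently
$$
\rho=\sigma^*(j^*)^{-1}:AD^n(U,N_V)\to AD^n(X,N)
$$
is a left inverse of $j^*\pi^*$.
\end{prop}

\begin{proof}
Let $Z=V-U$, and let $q\leq n+1$. Over an affine open set $X_0$ on which $E$ is trivial, $Z$ is $X_0\times\Sigma$, and $N^i_V$ is the pull-back of a quasi-coherent sheaf $\sF$ on $X_0$. There, the $q$-th cohomology of $N_V^i$ with supports in $Z$ is
$$
H^0(X_0,\sF)\otimes_kH^q_\Sigma(\Mat,\sO),
$$
which vanishes by \ref{sec:not}, 6) and 8). The \v Cech spectral sequence of a covering by such sets gives $H^q_Z(V,N^i_V)=0$. Also $H^q_Z(V,\sK_n)=0$ by \ref{sec:not}, 6). The complex in \ref{dfn:AD} lies in degrees $\geq0$, so its hypercohomology with supports in $Z$ vanishes in degrees $n$ and $n+1$.
\end{proof}

A {\it functorial class} of degree $n$ is a rule $\gamma$ which assigns an element $\gamma(e,\nabla)\in AD^n(X,N)$ to each isomorphism class of extensions with connection of a given type, over each pair, and which commutes with pull-backs.

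\begin{cor}\label{cor:rig}
Two functorial classes $\gamma$, $\gamma'$ with $\cl\gamma=\cl\gamma'$ are equal.
\end{cor}

\begin{proof}
By \ref{prop:U} and \eqref{eq:g},
$$
\gamma(e,\nabla)=\rho j^*\pi^*\gamma(e,\nabla)=\rho g^*\gamma(e_\un,\nabla_\un).
$$
By \ref{prop:B}, $\gamma(e_\un,\nabla_\un)$ is determined by its image in $CH^n(B)$.
\end{proof}

This formula dictates the definition.

\begin{defn}\label{dfn:c}
Let $(E,\nabla)$ have rank $r\geq1$, and take the type $(0,r)$. Let $u_n\in AD^n(B,W)$ be the element with $\cl u_n=c_n(Q)$. We set
$$
c_n(E,\nabla)=\rho\,g^*u_n\in AD^n(X,N)
$$
and $c=\sum_nc_n$. In rank $0$ we set $c=1$.
\end{defn}

\begin{thm}\label{thm:main}
The classes $c_n(E,\nabla)$ do not depend on $m$. One has $c_0=1$, and $c_n=0$ for $n>r$. Moreover:
\begin{enumerate}
\item[1)] {\bf Functoriality:} $c_n(\varphi^*E,\varphi^*\nabla)=\varphi^*c_n(E,\nabla)$ for every morphism of pairs $\varphi:(Y,M)\to(X,N)$.
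\item[2)] {\bf First class:} $c(L,\nabla)=1+[L,\nabla]$ for $L$ of rank one.
\item[3)] {\bf Whitney product formula:} for an extension with connection, inducing $\nabla''$ on $E''$ and $\nabla'$ on $E'$,
$$
c_n(E,\nabla)=\sum_{a=0}^nc_a(E',\nabla')\cup c_{n-a}(E'',\nabla'').
$$
\item[4)] {\bf Chow class:} $\cl c_n(E,\nabla)=c_n(E)$.
\item[5)] {\bf Characterization:} the classes are the only ones satisfying 1), 2), 3). They are also the only ones satisfying 1), 4).
\end{enumerate}
\end{thm}

\begin{proof}
We first prove 1) and 4) for a fixed $m$.

The spaces $V$ and $U$ attached to $\varphi^*E$ are the base changes of those attached to $E$. The induced morphisms of pairs commute with $\sigma$ and $j$, and they commute with $g$ by the uniqueness in $(*)$. This gives 1).

Let $v=(j^*)^{-1}g^*u_n$. By \eqref{eq:g}, $\cl v$ and $\pi^*c_n(E)$ both restrict to $g^*c_n(Q)$ on $U$. As $\codim(V-U)>n$, they are equal in $CH^n(V)$. Applying $\sigma^*$ gives 4).

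Now consider the independence of $m$, the equalities $c_0=1$ and $c_n=0$ for $n>r$, and the statements 2) and 3). Each of them asserts that two functorial classes agree; for 3) these are classes of extensions of type $(r'',r')$. Each holds after applying $\cl$, by 4) and the same property of Chern classes in the Chow ring. So each holds, by \ref{cor:rig}.

The second assertion of 5) is again \ref{cor:rig}. For the first, let $c'$ satisfy 1), 2), 3). Over a pair $(X,\sO_X)$ every bundle has exactly one connection, namely $0$, and the three conditions are Grothendieck's axioms (\ref{sec:not}, 5)). So $c'_n(E,0)=c_n(E)$. Functoriality along $(X,\sO_X)\to(X,N)$ now shows that $c'$ satisfies 4). Hence $c'=c$.
\end{proof}

\begin{rem}\label{rem:adm}
In \cite{E}, the terms of $N$ and of the kernel of $\tau_0$ are locally free, and the kernel is generated as an ideal by its lowest term. Assertion 5) remains true for classes $c'$ which are given only on such pairs, because its proof never leaves them. Indeed, it evaluates $c'$ on three kinds of auxiliary pairs. For $(B,W)$ the kernel is $0$. For $(Y,\sO_Y)$ it is $\Omega_Y^{\geq1}$. For the inverse image $(U,N_V)$ of $(X,N)$, with the divisor $\pi^{-1}D$, the structure map is locally $\tau_0\boxtimes{\rm id}$ and inherits the conditions.
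\end{rem}

\subsection{Comparison with Chern--Weil and Chern--Simons forms}
Here $\g=\mathfrak{gl}(r)$ and $n\geq1$. The complex $W(\g)$ is a tensor product of complexes $\Lambda(\alpha)\otimes k[d\alpha]$, so it is exact in positive degrees. Hence the closed element $P_n(F(A))$ has a primitive $TP_n(A)\in W(\g)^{2n-1}$, unique up to an exact element. In characteristic $0$ the Chern--Simons transgression form is such a primitive. The class $w_n(E,\nabla)$ of \cite{BE} is defined by evaluating it on local connection matrices.

\begin{thm}\label{thm:CS}
\ \begin{enumerate}
\item[1)] One has $\curv c_n(E,\nabla)=P_n(\nabla^2)$.
\item[2)] The image of $c_n(E,\nabla)$ in $H^0(X,N^{2n-1}/dN^{2n-2})$ is given in each frame by $TP_n(A)$. In particular $c_n(E,\nabla)$ lifts $w_n(E,\nabla)$. For $n=1$, read $d\log\sO^*_X$ in place of $dN^0$.
\end{enumerate}
\end{thm}

\begin{proof}
1) With $T$ as in the proof of \ref{lem:van}, one has $H^0(T,\sO)=k$. So \eqref{eq:W} and \ref{lem:van}, 1) give
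$$
H^0(B,W^{2n})=H^0(B,S^n\g^*_Q)=(S^n\g^*)^G.
$$
Thus $\curv u_n=P(\nabla^2_\un)$ for some invariant polynomial $P$. For any $(E,\nabla)$ of rank $r$, the forms $\curv\,(j^*)^{-1}g^*u_n$ and $\pi^*P(\nabla^2)$ then agree on $U$. They agree on $V$, since $H^0_Z(V,N_V^{2n})=0$. Applying $\sigma^*$ gives $\curv c_n(E,\nabla)=P(\nabla^2)$.

To find $P$, take $X=\Spec k$, let $N$ be free on $\alpha_1,\dots,\alpha_r$ of degree $1$, and let $A={\rm diag}(\alpha_1,\dots,\alpha_r)$. By \ref{thm:main}, 2) and 3), $P({\rm diag}(d\alpha_i))$ is the $n$-th elementary symmetric function of the $d\alpha_i$, which are algebraically independent. So $P$ and $P_n$ agree on diagonal matrices. Being invariant, they are equal.

2) The assertion is local, and a frame exhibits $(E,\nabla)$ as a pull-back of $(k^r,d+A)$ over $(\Spec k,W(\g))$. On that pair, $c_n$ is represented by a cocycle $(0,f,\omega)$ of $C(n)$, and $d\omega=f=P_n(F(A))$ by 1). So $\omega-TP_n(A)$ is exact.
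\end{proof}

\subsection{Comparison with the classes of flat bundles}
Assume that $\nabla^2=0$ and that $N$ is a quotient of $\Omega^\bullet_X(\log D)$ as in \cite{E}. We recall how the classes of \cite{EII} are defined (see also \cite{BE}, (3.11)). On the bundle of complete flags $p:Y\to X$, the connection makes $p^*N$ a differential graded algebra, such that $p:(Y,p^*N)\to(X,N)$ is a morphism and $p^*\nabla$ preserves the tautological flag. Let $(L_i,\nabla_i)$ be the graded pieces. The $n$-th class is the unique element of $\HH^n(X,N^\infty\sK_n)$ whose pull-back is the $n$-th elementary symmetric function of the $[L_i,\nabla_i]$. The product used is \eqref{eq:prod} with $f=f'=0$.

\begin{thm}
In this situation $c_n(E,\nabla)$ lies in $\HH^n(X,N^\infty\sK_n)$ for $n\geq 1$, and is the class of \cite{EII}.
\end{thm}

\begin{proof}
It lies in the kernel of $\curv$ by \ref{thm:CS}, 1). It has the required pull-back by \ref{thm:main}, 1), 2), 3).
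\end{proof}

\subsection{Comparison with the two constructions of \cite{E}}

\begin{thm}
The classes defined in \cite{E} by the splitting principle, and the classes $c_n^{ABK}(E,\nabla)$ defined there by the Weil algebra, both equal those of \ref{dfn:c}.
\end{thm}

\begin{proof}
By \ref{thm:main}, 5) and \ref{rem:adm}, it suffices that they are functorial and lift $c_n(E)$. This is read off from their definitions.

The former are the coefficients of the relation $\sum(-1)^nc_n\cup\xi^{r-n}=0$ on $\PP(E)$, where $\xi$ is a natural lift of $c_1(\sO(1))$. This relation is preserved by pull-backs, and projects to the relation which defines $c_n(E)$.

The latter are obtained from a lift of the universal Chern class in $H^n(BG,\sK_n)$. One pulls it back along the classifying map of $E$, and applies the map from the Weil algebra of $E$ to $N$ given by $\nabla$. Both steps commute with pull-backs, and the second is the identity on $\sK_n$.
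\end{proof}

\end{document}
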